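# A short proof of the existence of slow solutions for semilinear damped wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi, Gobbino and Haraux proved that, when $A$ has a nontrivial kernel, the equation $u''+u'+Au+\nabla F(u)=0$ has an open set of solutions that decay no faster than $t^{-1/p}$. We give a one-page proof. It compares a single scalar function, the norm of the neutral component minus the norm of the damped component, with the barrier $\varepsilon(1+t)^{-1/p}$. It uses no Dirichlet quotient, no a priori bound on $|u|$, and no sign condition on $\nabla F$. We also prove their matching upper estimate in a few lines.

## 1. Introduction

### The theorems

Let $H$ be a real Hilbert space with norm $|\cdot|$, and let $A$ be a nonnegative self-adjoint operator on $H$. Put $B=A^{1/2}$, and give $D=D(B)$ the norm $\|x\|=(|x|^2+|Bx|^2)^{1/2}$. Let $P$ be the orthogonal projection onto $\ker A$, and let $Q=I-P$.

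Throughout, $F:D\to[0,\infty)$ satisfies $F(0)=0$ and has a gradient $\nabla F:D\to H$ that is Lipschitz on bounded sets. Here "gradient" means
$$F(x+h)-F(x)-\langle\nabla F(x),h\rangle=o(|h|)\qquad\text{as }\|h\|\to0 .$$
These are hypotheses (Hp1)–(Hp4) of [1]. For $(u_0,u_1)\in D\times H$ we consider the global weak solution of
$$u''+u'+Au+\nabla F(u)=0,\qquad u(0)=u_0,\quad u'(0)=u_1. \tag{1}$$

The main result of [1] is the following. (Numbering refers to the arXiv version.)

**Theorem 1** ([1, Theorem 2.3]). *Suppose that $\ker A\ne\{0\}$ and that, for some positive constants $\nu,\rho,R,p,\alpha$,*
$$|Bx|^2\ge\nu|Qx|^2\qquad\text{for all }x\in D, \tag{2}$$
$$|\nabla F(x)|\le R\big(|x|^{p+1}+|Bx|^{1+\alpha}\big)\qquad\text{whenever }\|x\|\le\rho. \tag{3}$$
*Then there are a nonempty open set $\mathcal S\subset D\times H$ and a constant $\varepsilon>0$ such that every solution with data in $\mathcal S$ satisfies*
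$$|u(t)|\ge\varepsilon(1+t)^{-1/p}\qquad\text{for all }t\ge0.$$

Its companion is an upper estimate for all solutions.

**Theorem 2** ([1, Theorem 2.2]). *Suppose that there are $K,p>0$ and a function $R_1$, bounded on bounded sets, such that for all $x\in D$*
$$\langle\nabla F(x),x\rangle\ge KF(x),\qquad |x|^{p+2}\le R_1(\|x\|)\big(|Bx|^2+F(x)\big). \tag{4}$$
*Then for every solution there are constants $M_1,M_2$ such that, for all $t\ge0$,*
$$|u'|^2+|Bu|^2+F(u)\le M_1(1+t)^{-1-2/p},\qquad |u|\le M_2(1+t)^{-1/p}.$$

### Previous proofs

Haraux [4] treated the scalar equation and the Neumann problem, where the nonlinearity preserves the kernel. The general case was settled in [1] by bounding the generalized Dirichlet quotient
$$\frac{|u'|^2+|Bu|^2}{2|u|^{2p+2}}.$$
That proof first confines the solution to a small ball by a separate energy estimate. It then perturbs the quotient by a mixed term and estimates the five terms of the derivative. A continuation argument keeps the quotient bounded and its denominator nonzero, and a second differential inequality gives the lower bound.

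Such quotients are also the tool in the parabolic analogue [2] and in the slow–fast alternative [3]. The method was adapted to other equations in [5]. The recent paper [6] treats damping proportional to $1/t$ and refers to [1] for constant damping. I know of no earlier proof of Theorem 1 simpler than the one in [1].

Theorem 2 is proved in [1] by adding to the energy $E$ a small multiple of $E^{p/(p+2)}\langle u,u'\rangle$.

### What is new

1. **A simpler proof of Theorem 1.** The quotient method first establishes $|u'|+|Bu|\le \mathrm{const}\cdot|u|^{p+1}$, which is more than the theorem asserts. We bypass both this estimate and the confinement. We find a function $V\le|u|$ that satisfies a closed inequality $V'\ge-CV^{p+1}$, and we use that inequality at a single instant.

2. **No sign condition.** The confinement step of [1] invokes its Proposition 3.1, which assumes $\langle\nabla F(x),x\rangle\ge0$, and [3] quotes the theorem with this condition. It is not among the stated hypotheses, and it does not follow from them even near $0$: take $H=\mathbb R$, $A=0$, $F(x)=x^6\sin^2(1/x)$ and $p=3$. We prove the theorem exactly as stated.

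3. **A simpler proof of Theorem 2**, with no nonlinear correction of the energy and no small parameter.

Section 5 records two by-products, including slow solutions without gradient structure.

Comparing the sizes of two spectral components is a classical idea. It appears in Chetaev's instability functions [7] and in the Merle–Zaag lemma [8], which is applied to second order equations in [9]. The quadratic energies below are also standard, and versions of them occur in [1]. The contribution is the observation that the difference of the two *unsquared* norms gives the sharp rate directly.

## 2. Standard preliminaries

The operator $(x,y)\mapsto(y,-Ax-x)$, with domain $D(A)\times D$, is skew-adjoint on $D\times H$ and so generates a group. For a continuous $H$-valued function $g$, a *weak solution* of
$$u''+u'+Au+g=0 \tag{5}$$
is a function $u$, continuous in $D$ and $C^1$ in $H$, such that $(u,u')$ satisfies Duhamel's formula for this group with source $(0,u-u'-g)$.

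Put $v=u+u'$, so that (5) reads $v'=-Au-g$. Applying $P$, and taking scalar products with $u'$ and with $v$, we get
$$(Pv)'=-Pg, \tag{6}$$
$$\tfrac12\big(|u'|^2+|Bu|^2\big)'=-|u'|^2-\langle g,u'\rangle, \tag{7}$$
$$\tfrac12\big(|v|^2+|Bu|^2\big)'=-|Bu|^2-\langle g,v\rangle. \tag{8}$$

To justify these identities for weak solutions, let $\Pi_n=\mathbf 1_{[0,n]}(A)$. This projection commutes with the group, and $A$ is bounded on its range. Hence $\Pi_nu$ is a $C^2$ solution with forcing $\Pi_ng$. The case $n=0$ gives (6). For (7) and (8), integrate in time the identities for $\Pi_nu$ and let $n\to\infty$ by dominated convergence. The right-hand sides are continuous, so the identities hold at every time.

We use one textbook result [10, Chapter 6, Theorem 1.4]. If the generator of a $C_0$-semigroup is perturbed by a map that is Lipschitz on bounded sets, then each initial datum has a unique maximal mild solution, and this solution is unbounded if its lifespan is finite.

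For problem (1) we have $g=\nabla F(u)$. The definition of the gradient shows that $F$ is continuous on $D$ and that $(F(u))'=\langle g,u'\rangle$. By (7), the energy
$$E=\tfrac12|u'|^2+\tfrac12|Bu|^2+F(u)\qquad\text{satisfies}\qquad E'=-|u'|^2. \tag{9}$$
Since $F\ge0$, both $|u'|$ and $|Bu|$ stay bounded, and $|u|$ grows at most linearly. Thus the solution is global.

## 3. Proof of Theorem 1

Steps 1–3 apply to any weak solution of (5) on $[0,\infty)$, provided that (2) holds and
$$|g(t)|\le R\big(|u(t)|^{p+1}+|Bu(t)|^{1+\alpha}\big)\qquad\text{whenever }\|u(t)\|\le\rho. \tag{10}$$
The potential $F$ enters only in Step 4.

**Step 1: the function $V$.** Define
$$z=Pv,\qquad N=\big(|u'|^2+|Qv|^2+2|Bu|^2\big)^{1/2},\qquad V=|z|-N.$$
Since $Pu=z-Pu'$ and $u=z+Qv-u'$, we have
$$V\le|Pu|\le|u|\le V+3N. \tag{11}$$
By (2), $|Qv|^2\le2|u'|^2+\frac2\nu|Bu|^2$. So, with $\kappa=3+2/\nu$,
$$N^2\le\kappa\big(|u'|^2+|Bu|^2\big). \tag{12}$$
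Add (7) and (8), and subtract $\frac12(|z|^2)'=-\langle g,z\rangle$. This gives
$$\tfrac12(N^2)'=-|u'|^2-|Bu|^2-\langle g,u'+Qv\rangle\le-\frac{N^2}{\kappa}+2|g|N. \tag{13}$$
By (6), $|z|'\ge-|g|$ wherever $z\neq0$. Therefore
$$V'\ge\frac N\kappa-3|g|\qquad\text{wherever }z\ne0\text{ and }N\ne0. \tag{14}$$

**Step 2: the nonlinear term.** Put $C=3\cdot2^{p+1}R$, and fix $\delta>0$ so small that
$$5\delta\le\rho,\qquad 3R\big(6^{p+1}\delta^p+\delta^\alpha\big)\le\frac1\kappa,\qquad pC\delta^p<1.$$
Write $V_+=\max(V,0)$. At any time when $V\le\delta$ and $N\le\delta$, (11) gives $\|u\|\le V+4N\le\rho$. Then (10) and (11) give
$$|g|\le R\big((2V_+)^{p+1}+(6N)^{p+1}+N^{1+\alpha}\big).$$
By the choice of $\delta$,
$$3|g|\le CV_+^{p+1}+\frac N\kappa\qquad\text{whenever }V\le\delta\text{ and }N\le\delta. \tag{15}$$

**Step 3: the barrier.** *Let $0<\varepsilon\le\delta$. If $V(0)>\varepsilon$ and $N(t)\le\delta$ for all $t\ge 0$, then*
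$$V(t)>\varphi(t):=\varepsilon(1+t)^{-1/p}\qquad\text{for all }t\ge0.$$

Note that $\varphi'=-\varphi^{p+1}/(p\varepsilon^p)<-C\varphi^{p+1}$. If the claim fails, there is a first time $t_0>0$ with $V(t_0)=\varphi(t_0)$. At that time $0<V\le\delta$, so $z\ne0$ and (15) applies.

If $N(t_0)>0$, then (14) and (15) give
$$V'(t_0)\ge-C\varphi(t_0)^{p+1}>\varphi'(t_0).$$
This is impossible, because $V-\varphi$ is positive before $t_0$ and zero at $t_0$.

If $N(t_0)=0$, use $|z|-\varphi$ instead. It too is positive before $t_0$ and zero at $t_0$. At $t_0$, (15) gives $|z|'\ge-|g|\ge-C\varphi^{p+1}>\varphi'$, which is the same contradiction.

**Step 4: the open set.** Now let $u$ solve (1), so that (10) follows from (3). By (12), (9) and $F\ge0$,
$$N(t)^2\le2\kappa E(0)\qquad\text{for all }t\ge0.$$
Since $F$ is continuous and $F(0)=0$, there is $a\in\ker A$ with $0<|a|\le\delta$ and $2\kappa F(a)<\delta^2$. Put $\varepsilon=|a|/2$ and
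$$\mathcal S=\big\{(u_0,u_1)\in D\times H:\ 2\kappa E(0)<\delta^2,\ \ V(0)>\varepsilon\big\}.$$
This set is open, because $E(0)$ and $V(0)$ are continuous functions of the data. It contains $(a,0)$, for which $E(0)=F(a)$ and $V(0)=|a|$. For all data in $\mathcal S$, Step 3 and (11) give
$$|u(t)|\ge|Pu(t)|\ge V(t)>\varepsilon(1+t)^{-1/p}\qquad\text{for all }t\ge0.\qquad\blacksquare$$

**Remarks.** No confinement is needed because (3) is used only at the contact time, when the solution is automatically small.

The proof also gives an explicit criterion. Since $V(0)\ge|Pu_0|-2N(0)$, every solution with
$$2\kappa E(0)\le\delta^2\qquad\text{and}\qquad|Pu_0|^2>8\kappa E(0)$$
satisfies the lower bound for some $\varepsilon>0$.

## 4. Proof of Theorem 2

Let
$$W=\tfrac12|u'|^2+\tfrac12|v|^2+|Bu|^2+2F(u).$$
This functional appears in [1, Proposition 3.1], where it is used only to prove boundedness. It also gives the decay rate.

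From $v=u+u'$ we get
$$\tfrac14\|u\|^2\le W\le|u|^2+3E.$$
By (7), (8) and the first condition in (4), with $k=\min(2,K)$,
$$W'=-|u'|^2-|Bu|^2-\langle\nabla F(u),u\rangle\le-kE. \tag{16}$$

Below, the $c_i$ are positive constants independent of $t$. Since $W$ is nonincreasing, $\|u\|$ is bounded, and the second condition in (4) gives $|u|^{p+2}\le c_1E$. Since $E$ is bounded, it follows that $W\le c_2E^{2/(p+2)}$. Hence
$$W'\le-c_3W^{1+p/2}.$$
Thus $(W^{-p/2})'\ge pc_3/2$ as long as $W>0$, and if $W$ vanishes it stays zero. So $W\le c_4(1+t)^{-2/p}$, which proves the bound on $|u|$.

Since $E$ is nonincreasing, (16) also gives
$$\frac{kt}{2}E(t)\le k\int_{t/2}^tE(s)\,ds\le W(t/2)\le c_4(1+t/2)^{-2/p}.$$
This proves the energy bound for $t\ge1$. For $t\le1$, use $E(t)\le E(0)$. $\blacksquare$

## 5. Two by-products

Nothing in this section is needed for Theorems 1 and 2.

The first corollary is the basic slow–fast alternative of [3, Theorem 3.1]. That theorem assumes discrete spectrum, and it also gives finer information, such as the asymptotic profiles of fast solutions.

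**Corollary 3.** *Assume (2). Let $u$ be a weak solution of (5) on $[0,\infty)$ satisfying (10), with $\|u(t)\|\to0$. Then either $\liminf_{t\to\infty}t^{1/p}|u(t)|>0$, or $\|u\|+|u'|$ decays exponentially.*

*Proof.* By (10), $g(t)\to0$. By (13), $(N^2)'\le-N^2/\kappa+4\kappa|g|^2$, so $N\to0$. Choose $T$ with $N\le\delta$ on $[T,\infty)$.

If $V(s)>0$ for some $s\ge T$, apply Step 3 starting from time $s$. Otherwise $V\le0$ on $[T,\infty)$. There, (13) and (15) give $\frac12(N^2)'\le-N^2/(3\kappa)$, and (11) gives $\|u\|+|u'|\le5N$. $\blacksquare$

The existence of slow solutions without gradient structure is left open in [3, Section 3]. Our argument gives a sufficient condition, since $F$ served only to keep $N$ small and the solution global.

**Corollary 4.** *Assume (2) and $\ker A\ne\{0\}$. Let $f:D\to H$ be Lipschitz on bounded sets and satisfy (3) in place of $\nabla F$. Suppose that*
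$$|Bx|^2+\langle f(x),x\rangle\ge|f(x)|^2\qquad\text{whenever }\|x\|\le\rho. \tag{17}$$
*Then, for a nonempty open set of data, the solution of $u''+u'+Au+f(u)=0$ is global, stays in the ball $\|u\|<\rho$, and satisfies $|u(t)|\ge\frac\delta2(1+t)^{-1/p}$ for all $t\ge0$.*

For example, if $\langle f(x),x\rangle\ge c|x|^{p+2}$ near $0$ for some $c>0$, then (17) follows from the growth bound after shrinking $\rho$.

*Proof.* Let $g=f(u)$ and $Y=|z|^2+N^2=|u'|^2+|v|^2+2|Bu|^2$, so that $\|u\|^2\le2Y$. As long as $\|u\|\le\rho$, identities (7) and (8) together with (17) give
$$\tfrac12Y'=-|u'+g|^2-\big(|Bu|^2+\langle g,u\rangle-|g|^2\big)\le0.$$
Since $2\delta^2<\rho^2$, the inequality $Y<\delta^2$ persists if it holds initially. In that case the solution is global, $\|u\|<\rho$ and $N\le\delta$.

Step 3 now applies to the open set $\{Y(0)<\delta^2,\ V(0)>\delta/2\}$. This set contains $(a,0)$ whenever $a\in\ker A$ and $|a|=3\delta/4$. $\blacksquare$

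In the parabolic case the sign condition $\langle f(x),x\rangle\ge0$ suffices [2]. Here it cannot replace (17). Take $H=\mathbb C\cong\mathbb R^2$, $A=0$ and $f(x)=i|x|^2x$, so that $\langle f(x),x\rangle=0$. Then $h=\frac12|u|^2+\langle u,u'\rangle$ satisfies $h'=|u'|^2$.

If $u$ is bounded on $[0,\infty)$, the equation shows that $u'$ and $u''$ are bounded too. Then $h$ is bounded, so $u'\in L^2$, and hence $u'\to0$. Integrating the equation over $[t,t+1]$ gives $f(u(t))\to0$, so $u\to0$ and $h\to0$. As $h$ is nondecreasing, $2h=|u|^2+(|u|^2)'\le0$. Thus every bounded solution of this equation decays exponentially.
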